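\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\vt}{\mathbf t}
\newcommand{\vxi}{\bm\xi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Super-Resolution MIMO Radar with Arbitrary Signs\\ and an Optimal Number of Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A MIMO radar with $N_T$ transmit and $N_R$ receive antennas, bandwidth $B$, and observation time $T$ collects $L=BT$ samples per receiver. From these samples it has to determine the continuous angles, delays, and Doppler shifts of $S$ targets. Atomic norm minimization is known to do so exactly if the attenuation factors have random signs, the targets are ten resolution cells apart, and $S\lesssim\min(L,N_TN_R)/\log^3L$. We prove exact recovery for \emph{arbitrary} attenuation factors and targets that are \emph{three} cells apart. For Gaussian probing signals, the only further requirement is that each of the $N_R$ beams of the receive array contains at most a constant times $L/\log(N_TLS)$ targets. The total number of targets can thus be of order $N_RL/\log(N_TN_RL)$. A converse shows that the requirement is optimal up to a constant factor whenever $S$ is polynomial in $N_TL$. For sub-Gaussian probing signals, the guarantee holds with the logarithm raised to the power $3/2$. The proof uses a golfing scheme that does not need independent measurements.
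\end{abstract}

\section{Introduction}

A MIMO radar illuminates a scene from several antennas at once and listens with several others. Each target imprints an angle, a delay, and a Doppler shift on the probing signals, and these numbers determine its position and velocity. The array, the bandwidth, and the observation time define a resolution cell of size $1/(N_TN_R)\times1/B\times1/T$. The super-resolution MIMO radar problem asks for the exact parameters, with no assumption that they lie on a grid.

Heckel \cite{Hec16} showed that atomic norm minimization solves this problem with probability $1-\delta$ for random probing signals; see \cite{HS18} for the detailed proof. The guarantee has three main hypotheses: the signs of the attenuation factors are independent and random, the targets are separated by about ten cells in some coordinate, and
\begin{equation}\label{eq:old}
S\le c\min(L,N_TN_R)/\log^3(L/\delta).
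\end{equation}
We are not aware of a stronger off-the-grid guarantee for this model. The results for a single antenna \cite{HMS16,KRD20} also require random signs and lose three logarithms. Poon, Keriven, and Peyr\'e \cite{PKP23} removed the random signs from compressed sensing off the grid \cite{TBSR13} by means of the golfing scheme \cite{Gro11}. That scheme splits the measurements into independent batches. Radar measurements cannot be split in this way, since they all depend on the same probing signals.

More is known for targets on the coarse grid. For a single antenna and a random unimodular probing signal, Pfander and Rauhut \cite{PR10} recover of order $L/\log L$ targets. Their counting argument relies on the group structure of integer time-frequency shifts. For MIMO radar with random locations and phases, Strohmer and Friedlander \cite{SF14} recover $N_RL$ targets up to a logarithm. Dorsch and Rauhut \cite{DR17} traced this gain of $N_R$ to the distribution of the targets over $N_R$ classes of angles. The parameter that we call the \emph{load} is a continuous version of their balancedness parameter.

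In this paper we obtain these rates off the grid, for deterministic locations and deterministic attenuation factors. In particular, we confirm the belief expressed in \cite{Hec16} that random signs are unnecessary. We also reduce the separation from ten cells to three, and we show that the remaining logarithm is needed.

\paragraph{Outline:} Sections \ref{sec:model} and \ref{sec:an} recall the model and the convex program. Section \ref{sec:main} states the recovery guarantee and its converse, and Section \ref{sec:grid} treats fine grids. Section \ref{sec:proof} contains the proofs. The estimates for our interpolation kernel are in Appendix \ref{sec:kernel}.

\section{Signal model and problem statement}\label{sec:model}

We use the sampled model of \cite{Hec16}. Let $L=2N+1\ge3$ and $M=N_TN_R\ge3$. Transmit antenna $j=0,\dots,N_T-1$ sends $\mb x_j\in\C^L$, and receive antenna $r=0,\dots,N_R-1$ records
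\begin{equation}\label{eq:model}
\mb y_r=\sum_{k=0}^{S-1}b_ke^{i2\pi rN_T\beta_k}\sum_{j=0}^{N_T-1}e^{i2\pi j\beta_k}\mc F_{\nu_k}\mc T_{\tau_k}\mb x_j .
\end{equation}
With $\ell,m,n$ ranging over $-N,\dots,N$, the frequency and time shifts are
\[
[\mc F_\nu\mb x]_n=e^{i2\pi n\nu}x_n,\qquad
[\mc T_\tau\mb x]_n=\frac1L\sum_{m,\ell}e^{i2\pi m(\tau+(\ell-n)/L)}x_\ell .
\]
Both operators are unitary. The unknowns are the attenuation factors $b_k\in\C\setminus\{0\}$ and the triplets $\mb r_k=(\beta_k,\tau_k,\nu_k)\in(\R/\Z)^3$. The physical delay is $T\tau_k$ and the physical Doppler shift is $B\nu_k$.

Let $|\cdot|_\circ$ be the distance to the nearest integer. The receive array sees an angle $\beta$ only through $N_T\beta$ modulo $1$, and its beams have width $1/N_R$ in this variable. The \emph{load} of a scene is the largest number of targets in one beam,
\[
s=\max_{\theta\in\R}\ \#\Big\{k\colon |N_T\beta_k-\theta|_\circ\le\frac1{2N_R}\Big\}.
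\]
It satisfies $S/N_R\le s\le S$.

\section{Recovery via atomic norm minimization}\label{sec:an}

Stack the $\mb x_j$ into $\mb x\in\C^d$, where $d=N_TL$, and the $\mb y_r$ into $\mb y$. The atoms $\mb f(\mb r)\in\C^{ML^2}$ have entries $[\mb f(\mb r)]_{(v,m,n)}=e^{i2\pi(v\beta+m\tau+n\nu)}$, where $v=0,\dots,M-1$. Define the matrix $\mb A$ by $\mb A\mb z=\mb U(\mb z)\mb x$, where
\begin{equation}\label{eq:U}
[\mb U(\mb z)]_{(r,n),(j,\ell)}=\frac1L\sum_m z_{(j+N_Tr,m,n)}e^{i2\pi m(\ell-n)/L}.
\end{equation}
Then \eqref{eq:model} reads $\mb y=\mb A\mb z$ with $\mb z=\sum_kb_k\mb f(\mb r_k)$. The atomic norm $\|\tilde{\mb z}\|_{\mc A}$ is the infimum of $\sum_j|\tilde b_j|$ over all finite representations $\tilde{\mb z}=\sum_j\tilde b_j\mb f(\tilde{\mb r}_j)$. The infimum is attained, by compactness and Carath\'eodory's theorem. We study the same program as \cite{Hec16}:
\[
\mathrm{AN}(\mb y)\colon\quad\underset{\tilde{\mb z}}{\text{minimize}}\ \|\tilde{\mb z}\|_{\mc A}\quad\text{subject to}\quad\mb A\tilde{\mb z}=\mb y .
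\]

\section{Main results for atomic norm minimization}\label{sec:main}

Throughout, the entries of $\vxi=\sqrt d\,\mb x$ are i.i.d.\ with $\E\xi_\ell=0$ and $\E|\xi_\ell|^2=1$. In the \emph{Gaussian case} they are real or circularly symmetric complex Gaussian, and we set $\kappa=1$. In the \emph{sub-Gaussian case} we assume only $\E e^{|\xi_\ell|^2/\sigma^2}\le2$, and we set $\kappa=3/2$. Positive constants $c,C,C_0,\dots$ are numerical, except that in the sub-Gaussian case they may depend on $\sigma$.

\begin{theorem}\label{thm:main}
Let $\mb z=\sum_{k=0}^{S-1}b_k\mb f(\mb r_k)$, where the $b_k$ are arbitrary nonzero complex numbers and, for all $k\ne k'$,
\begin{equation}\label{eq:sep}
|\beta_k-\beta_{k'}|_\circ\ge\frac3{N_TN_R}\quad\text{or}\quad
|\tau_k-\tau_{k'}|_\circ\ge\frac3L\quad\text{or}\quad
|\nu_k-\nu_{k'}|_\circ\ge\frac3L .
\end{equation}
Let $\delta\in(0,1)$, and suppose that the load satisfies
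\begin{equation}\label{eq:cond}
s\le c\,L/\log^{\kappa}(N_TLS/\delta).
\end{equation}
Then $\mathrm{AN}(\mb A\mb z)$ has the unique minimizer $\mb z$ with probability at least $1-\delta$.
\end{theorem}

In physical units, \eqref{eq:sep} asks for $3/B$ in delay or $3/T$ in Doppler, where \cite{Hec16} asks for $10.01/B$ or $10.01/T$. Since $s\le S$, every separated scene with $S\le c'L/\log^\kappa(N_TL/\delta)$ is covered. No bound on $S$ in terms of $N_TN_R$ is needed. The example that motivates such a bound in \cite{Hec16} puts more than $N_TN_R$ targets at one delay-Doppler pair, which the separation condition already excludes.

Scenes that are spread in angle may be much larger. Placing $s$ separated targets at each angle $3j/M$, $0\le j<\lfloor N_R/3\rfloor$, gives load $s$ and $S=s\lfloor N_R/3\rfloor$. Hence, in the Gaussian case, $S$ can be within one logarithm of the total number $N_RL$ of measurements. For $N_T=N_R=\sqrt L$ this is of order $L^{3/2}/\log L$ targets, compared to $L/\log^3L$ in \eqref{eq:old}.

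The next result shows that the logarithm in \eqref{eq:cond} is necessary for this program.

\begin{theorem}\label{thm:conv}
Consider the Gaussian case. Let $CL/\log(N_TL)\le S\le L/3$ and $\mb r_k=(0,0,k/S)$, so that \eqref{eq:sep} holds and $s=S$. Suppose that either
\begin{enumerate}
\item[(a)] all $b_k$ equal $1$, or
\item[(b)] $N_T\ge L^4$ and the $b_k$ are arbitrary numbers of modulus $1$.
\end{enumerate}
Then, with probability at least $0.9$, $\mb z$ is not a minimizer of $\mathrm{AN}(\mb A\mb z)$. The same conclusion holds for any larger scene that contains these targets and satisfies \eqref{eq:sep}.
\end{theorem}

By (a), condition \eqref{eq:cond} is optimal up to the constant in the Gaussian case, whenever $S$ and $1/\delta$ are bounded by a fixed power of $N_TL$. By (b), the dependence on $N_T$ cannot be dropped even for random signs. Thus \eqref{eq:old}, which is derived for $N_TN_R=L$, implicitly requires $\log N_T\lesssim\log^3(L/\delta)$. Up to the constant, \eqref{eq:old} implies \eqref{eq:cond} in this entire range in the Gaussian case, and for $\log N_T\lesssim\log^2(L/\delta)$ in the sub-Gaussian case. We do not know whether $\kappa=1$ suffices for all sub-Gaussian signals. Like the theorem in \cite{Hec16}, our results concern a fixed scene and noiseless measurements.

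We prove Theorem \ref{thm:main} by verifying the following standard duality criterion; cf.\ \cite{CF14,TBSR13}.

\begin{proposition}\label{prop:dual}
Suppose that the vectors $\mb A\mb f(\mb r_k)$ are linearly independent. Suppose also that, for some $\mb q$, the function $\tilde Q(\mb r)=(\mb A\mb f(\mb r))^H\mb q$ satisfies $\tilde Q(\mb r_k)=\sign(b_k)$ for all $k$ and $|\tilde Q|<1$ elsewhere. Then $\mb y=\sum_kb_k\mb A\mb f(\mb r_k)$ is the only representation $\mb y=\sum_j\tilde b_j\mb A\mb f(\tilde{\mb r}_j)$ with distinct $\tilde{\mb r}_j$, nonzero $\tilde b_j$, and $\sum_j|\tilde b_j|\le\sum_k|b_k|$. In particular, $\mb z$ is the unique minimizer of $\mathrm{AN}(\mb y)$.
\end{proposition}

\begin{proof}
We have $\sum_k|b_k|=\mb y^H\mb q\le\sum_j|\tilde b_j||\tilde Q(\tilde{\mb r}_j)|$. This forces every $\tilde{\mb r}_j$ to be one of the $\mb r_k$. Linear independence then determines the coefficients.
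\end{proof}

The single-antenna problem is included. Take $N_T=1$, $N_R=3$, and $\beta_k=0$, and restrict the conclusion of Proposition \ref{prop:dual} to representations with all angles zero. This gives recovery of $S\le c'L/\log^\kappa(L/\delta)$ delay-Doppler pairs with arbitrary signs and separation $3/L<1.5/N$. The separation in \cite{HMS16,KRD20} is $2.38/N$.

\section{Recovery on a fine grid}\label{sec:grid}

In computations one usually restricts the triplets to a finite grid $\mc G\subset(\R/\Z)^3$. Let $\mb R$ be the matrix with columns $\mb A\mb f(\mb r)$, $\mb r\in\mc G$, and let $\mathrm{L1}(\mb y)$ be the problem of minimizing $\|\tilde{\mb b}\|_1$ subject to $\mb R\tilde{\mb b}=\mb y$.

\begin{theorem}\label{thm:grid}
Let $\mb b\in\C^{\mc G}$ be any vector whose support satisfies \eqref{eq:sep} and \eqref{eq:cond}. Then $\mathrm{L1}(\mb R\mb b)$ has the unique minimizer $\mb b$ with probability at least $1-\delta$.
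\end{theorem}

The grid may be arbitrarily fine. Theorem \ref{thm:grid} follows from the same certificate as Theorem \ref{thm:main}, because every feasible $\tilde{\mb b}$ is a representation of $\mb y$ of the kind considered in Proposition \ref{prop:dual}.

\section{Proofs}\label{sec:proof}

We start from a deterministic certificate and approximate it by one that the measurements can realize. As in golfing, we then correct the error at the targets repeatedly. All corrections use the same probing signals. To handle the resulting dependence, we design each correction so that its error is a divergence, whose moments can be bounded by integration by parts.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|Z\|_{(p)}=(\E\|Z\|^p)^{1/p}$.

\subsection{The deterministic certificate}

We use the coordinates $\vt=(M\beta,L\tau,L\nu)$ on the torus $\mathbb T=\R^3/\Lambda$, where $\Lambda=M\Z\times L\Z\times L\Z$. By \eqref{eq:sep}, distinct points of $X=\{\vt_0,\dots,\vt_{S-1}\}+\Lambda$ have $\ell_\infty$-distance at least $3$. Our kernel is
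\[
K(t)=\Big(1-\frac{t^2}9\Big)^2\prod_{n\ge4}\Big(1-\frac{t^2}{n^2}\Big)
=\frac{4(9-t^2)\sin\pi t}{9\pi t(1-t^2)(4-t^2)}=\int w(\omega)e^{-i2\pi\omega t}\,d\omega .
\]
By partial fractions, $w$ is the Blackman-type window $1+\frac{32}{27}\cos2\pi\omega+\frac5{27}\cos4\pi\omega$ on $[-\frac12,\frac12]$, extended by zero. On this interval $w=\frac2{27}(1+\cos2\pi\omega)(11+5\cos2\pi\omega)$. Hence $w\ge0$, and both $w$ and $w'$ vanish at $\pm\frac12$.

Put $G_0(\vt)=K(t_1)K(t_2)K(t_3)$ and $G_a(\vt)=t_aG_0(\vt)$ for $a=1,2,3$. For $\lambda=(k,a)$ with $0\le a\le3$, and for $\mb c\in\C^{4S}$, define
\[
\Gamma_\lambda(\vt)=\sum_{\mb n\in\Lambda}G_a(\vt-\vt_k-\mb n),\qquad\Gamma[\mb c]=\sum_\lambda c_\lambda\Gamma_\lambda .
\]
Since $|G_a(\vt)|\le C\prod_{b=1}^3(1+|t_b|)^{-2}$ and $X$ is separated, $\|\Gamma[\mb c]\|_\infty\le C\|\mb c\|_\infty$. Let $\mc DQ=(Q(\vt_k),\nabla Q(\vt_k))_k\in\C^{4S}$, and let $\mb D$ be the matrix of the map $\mb c\mapsto\mc D\Gamma[\mb c]$.

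\begin{lemma}\label{lem:det}
We have $\|\mb D-\mb I\|_{\infty\to\infty}\le1/3$. If $\mb u=(u_k,0,0,0)_k$ with $|u_k|=1$, then $\bar Q=\Gamma[\mb D^{-1}\mb u]$ satisfies
\[
|\bar Q(\vt)|\le1-\tfrac1{200}\min\big(1,\dist(\vt,X)^2\big),
\]
where $\dist$ is the Euclidean distance.
\end{lemma}

The proof is in Appendix \ref{sec:kernel}. Interpolating values and gradients with a localized kernel is the method of Cand\`es and Fernandez-Granda \cite{CF14}. The smaller separation comes from the double zeros of $K$ at $\pm3$.

Let $\mc P$ be the space of trigonometric polynomials on $\mathbb T$ with frequencies in $[-\frac12,\frac12]^3$. For $Q\in\mc P$ and $p\ge1$,
\begin{equation}\label{eq:bern}
\|\partial_aQ\|_\infty\le\pi\|Q\|_\infty,\qquad\|Q\|_\infty^p\le10^3\,2^p\int_{\mathbb T}|Q|^p .
\end{equation}
The first bound is Bernstein's inequality. It implies that $|Q|\ge\|Q\|_\infty/2$ on a cube of side $1/(3\pi)$, which gives the second.

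Let $v_0=\lfloor M/2\rfloor$ and $\tilde{\mb f}(\vt)=e^{-i2\pi v_0\beta}\mb f(\mb r)$. The entries of $\tilde{\mb f}(\vt)$ are $e^{i2\pi\bm\omega\cdot\vt}$ with $\bm\omega=(\frac{v-v_0}M,\frac mL,\frac nL)$. These frequencies lie in $[-\frac12,\frac12]^3$ and include every point of the dual lattice in the interior of this cube. We call $Q\in\mc P$ \emph{admissible} if $Q(\vt)=(\mb A\tilde{\mb f}(\vt))^H\mb q$ for some $\mb q$.

\subsection{The measurement operators}

We have $G_a(\vt)=\int W_a(\bm\omega)e^{-i2\pi\bm\omega\cdot\vt}d\bm\omega$, where $W_a$ is a tensor product of three factors, each equal to $w$ or $w'/(i2\pi)$. For $\lambda=(k,a)$, let $\mb g_\lambda\in\C^{ML^2}$ have entries $W_a(\bm\omega)e^{i2\pi\bm\omega\cdot\vt_k}$, and set
\[
\mb C_\lambda(\vt)=\frac1M\mb U(\tilde{\mb f}(\vt))^H\mb U(\mb g_\lambda)\in\C^{d\times d}.
\]
For any vectors $\mb h_\lambda$, the function $\vt\mapsto\sum_\lambda\vxi^H\mb C_\lambda(\vt)\mb h_\lambda$ is admissible. Poisson summation gives $\Gamma_\lambda(\vt)=\tilde{\mb f}(\vt)^H\mb g_\lambda/(ML^2)$, so $\Gamma_\lambda\in\mc P$. From \eqref{eq:U} we get $\tr(\mb U(\mb z)^H\mb U(\mb z'))=\mb z^H\mb z'/L$. Therefore
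\begin{equation}\label{eq:trace}
\tr\mb C_\lambda(\vt)=L\,\Gamma_\lambda(\vt).
\end{equation}

The load enters through the weights $\rho_\lambda(\vt)=(1+N_R|N_T(\beta_k-\beta)|_\circ)^{-2}$. Their sum $\rho=\sum_\lambda\rho_\lambda$ satisfies
\begin{equation}\label{eq:rho}
\rho(\vt)\le Cs,\qquad\int_{\mathbb T}\rho\le8SN_TL^2 .
\end{equation}
For the first bound, cover the circle by $N_R$ beams. For the second, note that each weight has mean at most $2/N_R$ and that $\mathbb T$ has volume $ML^2$.

\begin{lemma}\label{lem:C}
For every $\vt$ and every $\mb c\in\C^{4S}$,
\[
\|\mb C_\lambda(\vt)\|\le C\rho_\lambda(\vt),\qquad
\Big\|\sum_\lambda c_\lambda\mb C_\lambda(\vt)\Big\|_F^2\le CL\sum_\lambda\rho_\lambda(\vt)|c_\lambda|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat each $a$ separately. Write $W_a=w_1\otimes w_2\otimes w_3$, $\theta_k=N_T(\beta_k-\beta)$, and $w_{j,r}=w_1((j+N_Tr-v_0)/M)$. Note that $w_{j,r}=0$ unless $0\le r<N_R$. Up to a phase, $\mb U(\tilde{\mb f}(\vt))$ is the Kronecker product of the rank-one matrix $(e^{i2\pi(N_Tr+j)\beta})_{r,j}$ with the unitary $\mc F_\nu\mc T_\tau$. Hence $\mb C_\lambda$ equals an isometry, independent of $\lambda$, times $\frac{\sqrt{N_T}}M\mb a_k^T\otimes\mb V_k$, where
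\begin{align*}
[\mb a_k]_j&=e^{i2\pi(j-v_0)\beta_k}\sum_{r\in\Z}w_{j,r}e^{i2\pi r\theta_k},\\
[\mb V_k]_{n,\ell}&=\frac1L\sum_mw_2(\tfrac mL)w_3(\tfrac nL)e^{i2\pi(m\tau_k+n\nu_k)}e^{i2\pi m(\ell-n)/L}.
\end{align*}
The matrix $\mb V_k$ is the product of a diagonal and a circulant matrix, both of bounded norm. The function $w_1$ is Lipschitz and $w_1'$ has bounded variation. So the sequence $(w_{j,r})_r$ has $\ell_1$-norm at most $CN_R$, and its second differences have $\ell_1$-norm at most $C/N_R$. Two summations by parts give $|[\mb a_k]_j|\le CN_R\rho_\lambda$, which proves the first claim.

For the second claim, treat the two classes $N_R|\theta_k|_\circ\le1$ and $N_R|\theta_k|_\circ>1$ separately. Within each class,
\[
\sum_rw_{j,r}e^{i2\pi r\theta_k}=\epsilon_k\sum_{r=0}^{N_R}w^*_{j,r}e^{i2\pi r\theta_k},\qquad|w^*_{j,r}|\le C,\quad|\epsilon_k|^2\le C\rho_\lambda .
\]
In the first class take $w^*_{j,r}=w_{j,r}$ and $\epsilon_k=1$. In the second take $w^*_{j,r}=N_R(w_{j,r}-w_{j,r-1})$ and $1/\epsilon_k=N_R(1-e^{i2\pi\theta_k})$. Parseval's identity in $\ell$ and the Cauchy--Schwarz inequality in $r$ bound the squared Frobenius norm of the sum over one class by
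\[
\frac{CN_TN_R}{M^2L}\sum_{v=0}^{2M-1}\sum_{m,n}\Big|\sum_kc_{(k,a)}\epsilon_ke^{i2\pi(v\beta_k+m\tau_k+n\nu_k)}\Big|^2 .
\]
The sum over $v,m,n$ is at most $CML^2\sum_k|c_{(k,a)}\epsilon_k|^2$, by the usual large sieve argument. Namely, majorize the indicator of the frequency box by a constant times a product of Fej\'er weights. The resulting Gram matrix has entries of modulus at most
\[
CML^2(1+M|\beta_k-\beta_{k'}|_\circ)^{-2}(1+L|\tau_k-\tau_{k'}|_\circ)^{-2}(1+L|\nu_k-\nu_{k'}|_\circ)^{-2},
\]
so its absolute row sums are at most $CML^2$ by \eqref{eq:sep}.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $\mb B_1,\dots,\mb B_n\in\C^{d\times d}$ satisfy $\|\sum_\lambda c_\lambda\mb B_\lambda\|_F\le a\|\mb c\|$ for all $\mb c$, and $\sum_\lambda\|\mb B_\lambda\|^2\le b^2$. Let $\mb Y(\vxi)=[\mb B_1\vxi,\dots,\mb B_n\vxi]$, with rows $\mb Y_\ell(\vxi)$. For $q\ge2+\log(nd)$,
\[
\|\mb Y(\vxi)\|_{(q)}\le C(a+b\sqrt q),\qquad\big\|\max_\ell\|\mb Y_\ell(\vxi)\|\big\|_{(q)}\le Cb\sqrt q .
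\]
\end{lemma}

\begin{proof}
In any normed space, the $L^q$-norm of a series with independent centered sub-Gaussian coefficients is at most $C$ times that of the corresponding Gaussian series; this follows from symmetrization and \cite[Lem.~4.6]{LT91}. Applying this to the real and imaginary parts of $\vxi$, we may replace $\vxi$ by a real standard Gaussian vector $\mb g$. The second claim follows from $\|\mb Y_\ell\|_{(q)}^2\le\sum_\lambda\|[\mb B_\lambda\mb g]_\ell\|_{(q)}^2\le Cqb^2$ and $d^{1/q}\le e$.

For the first claim, define $\tilde{\mb Y}$ like $\mb Y$ but from the matrices $\mb B_\lambda^H$, which satisfy the same hypotheses. Put $\mu=\max(\|\mb Y(\mb g)\|_{(2q)},\|\tilde{\mb Y}(\mb g)\|_{(2q)})$. Let $\mb g'$ be an independent copy of $\mb g$, and let $\mb Z=\mb Y(\mb g)^H\mb Y(\mb g')$. Rotating $(\mb g,\mb g')$ by $\pi/4$ shows that $\mb Y(\mb g)^H\mb Y(\mb g)-\mb Y(\mb g')^H\mb Y(\mb g')$ is distributed as $\mb Z+\mb Z^H$. Since $\|\E\mb Y^H\mb Y\|\le a^2$, Jensen's inequality gives
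\[
\|\mb Y(\mb g)\|_{(2q)}^2\le a^2+2\|\mb Z\|_{(q)} .
\]

Given $\mb g$, the matrix $\mb Z$ is an $n\times n$ Gaussian series. Write $\E'$ for the expectation over $\mb g'$, and let $V=\max(\|\E'\mb Z\mb Z^H\|,\|\E'\mb Z^H\mb Z\|)$. By \cite[Thm.~4.1.1]{Tro15}, $\|\mb Z\|\ge x$ has conditional probability at most $2ne^{-x^2/(2V)}$. Hence $\|\mb Z\|_{(q)}\le C\sqrt q\,\|\sqrt V\|_{(q)}$. We have $\|\E'\mb Z\mb Z^H\|\le b^2\|\mb Y(\mb g)\|^2$, and for a unit vector $\mb c$,
\[
\E'\|\mb Z\mb c\|^2=\sum_\lambda\Big\|\sum_{\lambda'}\bar c_{\lambda'}\mb B_{\lambda'}^H\mb B_\lambda\mb g\Big\|^2\le\sum_\lambda\|\tilde{\mb Y}(\mb B_\lambda\mb g)\|^2 .
\]
If $\mb B$ is a real contraction, then $\mb B\mb g+(\mb I-\mb B\mb B^T)^{1/2}\mb g'$ is distributed as $\mb g$, so $\|\tilde{\mb Y}(\mb B\mb g)\|_{(q)}\le\mu$ by Jensen's inequality. Splitting $\mb B_\lambda$ into real and imaginary parts gives $\|\tilde{\mb Y}(\mb B_\lambda\mb g)\|_{(q)}\le2\|\mb B_\lambda\|\mu$. Thus $\|\sqrt V\|_{(q)}\le3b\mu$. The same argument applies with $\mb Y$ and $\tilde{\mb Y}$ exchanged. Therefore $\mu^2\le a^2+C\sqrt q\,b\mu$, and so $\mu\le a+C\sqrt q\,b$.
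\end{proof}

\subsection{One correction step}

To a random coefficient $c=c(\vxi)$ we attach a degree and a random vector $\mb h[c]\in\C^d$. The vector $\mb h[c]$ replaces the naive choice $c\,\vxi$.

In the Gaussian case, write $\vxi=\mb P\mb g$ with $\mb g$ real standard Gaussian and $\mb P=\mb I$ or $\mb P=[\mb I,i\mb I]/\sqrt2$, so that $\mb P\mb P^H=\mb I$. The degree of $c$ is its degree as a polynomial in $\mb g$, and
\[
\mb h[c]=\mb P(c\,\mb g-\nabla_{\mb g}c).
\]

In the sub-Gaussian case, $c$ has degree at most $D$ if it is a finite sum of functions, with all moments finite, that each depend on at most $D$ entries of $\vxi$. With $\E_\ell$ the expectation over $\xi_\ell$ alone and $\sign(0)=0$, set
\[
h[c]_\ell=\eta(\xi_\ell)\,\E_\ell c,\qquad\eta(x)=\frac{\sign(x)-\E\sign(\xi_1)}{\E|\xi_1|}.
\]
Then $\E\eta(\xi_\ell)=0$ and $\E\bar\xi_\ell\eta(\xi_\ell)=1$. Moreover $|\eta|\le C$, because $\E|\xi_1|\ge(\E|\xi_1|^4)^{-1/2}$.

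In both cases, for a random $\mb c\in\C^{4S}$, define the error
\[
\mc E[\mb c](\vt)=\frac1L\sum_\lambda\vxi^H\mb C_\lambda(\vt)\mb h[c_\lambda]-\Gamma[\mb c](\vt).
\]
By construction, $\Gamma[\mb c]+\mc E[\mb c]$ is admissible. Put
\[
\Theta(q)=\sqrt{qs/L}+q^\kappa s/L .
\]

\begin{lemma}\label{lem:step}
Let $p\in\{2,6,10,\dots\}$, $D\ge2$, $q\ge\max(pD,\,2+\log(4Sd))$, and $1/p'=1/p-1/q$. If all $c_\lambda$ have degree at most $D-2$, then $\mc E[\mb c](\vt)$ has degree at most $D$, and
\[
\|\mc E[\mb c](\vt)\|_{(p)}\le C\,\Theta(q)\sqrt{\rho(\vt)/s}\ \max_\lambda\|c_\lambda\|_{(p')} .
\]
\end{lemma}

No independence between $\mb c$ and $\vxi$ is assumed. The proof applies an $L^2$ gradient bound to a power of a polynomial, a device used by Kosov \cite{Kos26} for Markov--Bernstein inequalities. Sharp Gaussian divergence inequalities are studied in \cite{CCLZ26}, and we claim no novelty for \eqref{eq:div} below.

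\begin{proof}
The degree bound is immediate from the definitions. Fix $\vt$, and let $Z=\re\mc E[\mb c](\vt)$; the imaginary part is handled in the same way. Put $m=p/2$, which is odd. Let $\hat{\mb c}=(\rho_\lambda^{1/2}c_\lambda)_\lambda$. By Minkowski's inequality,
\begin{equation}\label{eq:chat}
\|\hat{\mb c}\|_{(p')}\le\sqrt{\rho(\vt)}\max_\lambda\|c_\lambda\|_{(p')} .
\end{equation}
By Lemma \ref{lem:C} and \eqref{eq:rho}, the matrices $\mb B_\lambda=\rho_\lambda^{-1/2}\mb C_\lambda^T$ satisfy the hypotheses of Lemma \ref{lem:Y} with $a=C\sqrt L$ and $b=C\sqrt s$. So do their diagonal parts. Let $\mb Y$ and $\mb Y^{\rm diag}$ be the corresponding matrices. Lemma \ref{lem:Y} applies equally to $\bar{\vxi}$.

\emph{Gaussian case.} Let $\tilde{\mb C}_\lambda=\mb P^H\mb C_\lambda\mb P$ and
\[
\mb F=\frac1L\sum_\lambda c_\lambda\tilde{\mb C}_\lambda^T\mb g=\frac1L\mb P^T\mb Y(\bar{\vxi})\hat{\mb c}.
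\]
We have $\operatorname{div}(c_\lambda\tilde{\mb C}_\lambda^T\mb g)=\mb g^T\tilde{\mb C}_\lambda\nabla c_\lambda+c_\lambda\tr\mb C_\lambda$. Together with \eqref{eq:trace}, this gives the identity on which the construction rests:
\[
\mc E[\mb c](\vt)=\mb g^T\mb F-\operatorname{div}\mb F .
\]
Gaussian integration by parts and H\"older's inequality yield
\[
\E Z^p=\frac{p-1}m\E\big[Z^{m-1}\nabla(Z^m)\cdot\re\mb F\big]\le2\|Z\|_{(p)}^{m-1}\|\nabla(Z^m)\|_{(2)}\|\mb F\|_{(p)} .
\]
The polynomial $Z^m$ has degree at most $mD\le q$. Its Hermite expansion therefore gives $\|\nabla(Z^m)\|_{(2)}^2\le q\,\E Z^p$. Hence
\begin{equation}\label{eq:div}
\|Z\|_{(p)}\le2\sqrt q\,\|\mb F\|_{(p)} .
\end{equation}
By H\"older's inequality and Lemma \ref{lem:Y}, $\|\mb F\|_{(p)}\le CL^{-1}(\sqrt L+\sqrt{qs})\|\hat{\mb c}\|_{(p')}$. Now \eqref{eq:chat} proves the claim with $\kappa=1$.

\emph{Sub-Gaussian case.} Let $\vxi'$ be an independent copy of $\vxi$, and let $\vxi^{(\ell)}$ be $\vxi$ with $\xi_\ell$ replaced by $\xi'_\ell$. Define $\mb H\in\C^d$ by
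\[
H_\ell=\frac{\eta(\xi'_\ell)}L\sum_\lambda c_\lambda(\vxi)\big[\mb C_\lambda^T\overline{\vxi^{(\ell)}}\big]_\ell
=\frac{\eta(\xi'_\ell)}L\Big[\big(\mb Y(\bar{\vxi})+\mb Y^{\rm diag}(\bar{\vxi}')-\mb Y^{\rm diag}(\bar{\vxi})\big)\hat{\mb c}\Big]_\ell .
\]
Let $H_\ell^\star$ be $H_\ell$ with $\xi_\ell$ and $\xi_\ell'$ exchanged. Averaging over $\vxi'$ turns $\sum_\ell H^\star_\ell$ into $L^{-1}\sum_\lambda\vxi^H\mb C_\lambda\mb h[c_\lambda]$. By \eqref{eq:trace}, it turns $\sum_\ell H_\ell$ into $\Gamma[\mb c](\vt)$. With $Z_\ell=Z(\vxi^{(\ell)})$, exchangeability therefore gives
\[
\E Z^p=\sum_\ell\E\big[\re(H^\star_\ell-H_\ell)Z^{p-1}\big]=\sum_\ell\E\big[\re(H_\ell)(Z_\ell^{p-1}-Z^{p-1})\big].
\]
Put $\Delta_\ell=Z_\ell^m-Z^m$. Since $m$ is odd, $Z^{p-1}=\varphi(Z^m)$ with $\varphi(x)=x|x|^{1-1/m}$. The mean value theorem gives
\[
|Z_\ell^{p-1}-Z^{p-1}|\le2|Z|^{m-1}|\Delta_\ell|+2|\Delta_\ell|^{2-2/p}.
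\]
The Hoeffding decomposition of $Z^m$ has no terms of order above $mD$, so $\sum_\ell\E\Delta_\ell^2\le2mD\,\E Z^p\le q\,\E Z^p$. Applying H\"older's inequality to both terms, we obtain
\[
\|Z\|_{(p)}\le2\sqrt q\,\|\mb H\|_{(p)}+2q^{1-1/p}\Big(\E\sum_\ell|H_\ell|^p\Big)^{1/p}
\le4\sqrt q\,\|\mb H\|_{(p)}+2q\big\|\max_\ell|H_\ell|\big\|_{(p)} .
\]
The last step uses $q^{1-1/p}(\sum_\ell|H_\ell|^p)^{1/p}\le(\sqrt q\|\mb H\|)^{2/p}(q\max_\ell|H_\ell|)^{1-2/p}$. By H\"older's inequality and Lemma \ref{lem:Y},
\[
\|\mb H\|_{(p)}\le\frac{C(\sqrt L+\sqrt{qs})}L\|\hat{\mb c}\|_{(p')},\qquad
\big\|\max_\ell|H_\ell|\big\|_{(p)}\le\frac{C\sqrt{qs}}L\|\hat{\mb c}\|_{(p')} .
\]
Now \eqref{eq:chat} proves the claim with $\kappa=3/2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:grid}}

Let $J=\lceil\log(30S^2N_TL^2/\delta)\rceil$, so that $J\ge2+\log(4Sd)$. For a deterministic $\mb u\in\C^{4S}$ with $\|\mb u\|_\infty\le1$, define
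\[
\mb c^0=\mb D^{-1}\mb u,\qquad E_n=\mc E[\mb c^{n-1}],\qquad\mb c^n=-\mb D^{-1}\mc DE_n\qquad(n\ge1).
\]
Then $E_n$ and $\mb c^n$ have degree at most $2n$. The polynomial $Q_{\mb u}=\sum_{n=0}^{J-1}(\Gamma[\mb c^n]+E_{n+1})$ is admissible, and by telescoping
\begin{equation}\label{eq:tele}
\mc DQ_{\mb u}=\mb u+\mc DE_J .
\end{equation}

\paragraph{Step 1: Moments.} We claim that for all $n\ge1$, all $p\in\{2,6,10,\dots\}$, and all $\vt$,
\begin{equation}\label{eq:ind}
\|E_n(\vt)\|_{(p)}\le\big(C_1\Theta(2pn+J)\big)^n\sqrt{\rho(\vt)/s}.
\end{equation}
Apply Bernstein's inequality to $\vt\mapsto\E[VE_n(\vt)]$, with $V$ in the unit ball of the dual of $L^p$. This gives $\sup_{\vt}\|\partial_aE_n(\vt)\|_{(p)}\le\pi\sup_{\vt}\|E_n(\vt)\|_{(p)}$. Since $\|\mb D^{-1}\|_{\infty\to\infty}\le3/2$ and $\rho\le Cs$, the bound \eqref{eq:ind} implies
\begin{equation}\label{eq:indc}
\max_\lambda\|c^n_\lambda\|_{(p)}\le C_0\big(C_1\Theta(2pn+J)\big)^n,
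\end{equation}
with $C_0\ge3/2$ independent of $C_1$. The bound \eqref{eq:indc} also holds for $n=0$.

Assume \eqref{eq:indc} for $n-1$ and all $p\in\{2,6,10,\dots\}$. We apply Lemma \ref{lem:step} with $D=2n$ and $q=2pn+J$. Then $\frac1{p'}\ge\frac{1-1/n}p+\frac{1/n}{3p}$. The exponent $3p$ is again in $\{2,6,10,\dots\}$, and $\Theta(3q)\le6\Theta(q)$. Hence
\[
\|c_\lambda^{n-1}\|_{(p')}\le\|c_\lambda^{n-1}\|_{(p)}^{1-1/n}\|c_\lambda^{n-1}\|_{(3p)}^{1/n}\le6C_0\big(C_1\Theta(q)\big)^{n-1}.
\]
This proves \eqref{eq:ind} for $n$, with $C_1$ equal to $6C_0$ times the constant in Lemma \ref{lem:step}.

\paragraph{Step 2: Uniform bounds.} By \eqref{eq:bern}, \eqref{eq:rho}, and \eqref{eq:ind},
\[
\E\|E_n\|_\infty^p\le SN_TL^2\big(C_2\Theta(2pn+J)\big)^{np}.
\]
As in Cand\`es, Romberg, and Tao \cite{CRT06}, we use lower moments for later terms. For $n\le J$, choose $p\in\{2,6,10,\dots\}$ with $2J\le pn\le6J$. Let $\epsilon\le e^{-2}$ be a small constant, fixed below. If $c$ in \eqref{eq:cond} is small enough, then $C_2\Theta(13J)\le\epsilon/e$. Markov's inequality gives
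\[
\mathbb P\big[\|E_n\|_\infty>\epsilon^n\big]\le SN_TL^2e^{-2J}.
\]
We use this for all $n\le J$ and for $4S+1$ choices of $\mb u$: the standard basis vectors $\mb e_\lambda$, and the vector $\mb u^\star=(e^{i2\pi v_0\beta_k}\sign(b_k),0,0,0)_k$. The total failure probability is at most $5S^2N_TL^2Je^{-2J}\le\delta$. Outside this event, summing a geometric series and using \eqref{eq:tele} gives, for each of these $\mb u$,
\begin{equation}\label{eq:good}
\|Q_{\mb u}-\Gamma[\mb D^{-1}\mb u]\|_\infty\le C\epsilon,\qquad\|\mc DQ_{\mb u}-\mb u\|_\infty\le\pi\epsilon^J\le\frac\epsilon{4S}.
\end{equation}

\paragraph{Step 3: Exact interpolation.} By \eqref{eq:good}, the matrix with columns $\mc DQ_{\mb e_\lambda}$ is within $\epsilon$ of the identity in the $\infty\to\infty$ norm, so it is invertible. Thus admissible polynomials can take arbitrary values at the targets. This means that the vectors $\mb A\mb f(\mb r_k)$ are linearly independent.

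Moreover, there are coefficients with $|a_\lambda|\le\epsilon/(2S)$ such that $Q=Q_{\mb u^\star}+\sum_\lambda a_\lambda Q_{\mb e_\lambda}$ satisfies $\mc DQ=\mb u^\star$ exactly. Let $\bar Q=\Gamma[\mb D^{-1}\mb u^\star]$. Since $\|Q_{\mb e_\lambda}\|_\infty\le C$, we have $\|Q-\bar Q\|_\infty\le C\epsilon$. The difference $Q-\bar Q$ lies in $\mc P$ and vanishes on $X$ together with its gradient. Bernstein's inequality, applied twice, and Taylor's theorem give
\[
|Q(\vt)-\bar Q(\vt)|\le C_3\epsilon\min\big(1,\dist(\vt,X)^2\big).
\]
Fix $\epsilon$ with $C_3\epsilon<1/200$. By Lemma \ref{lem:det}, $|Q|<1$ outside $X$. Hence $\tilde Q=e^{-i2\pi v_0\beta}Q$ satisfies the hypotheses of Proposition \ref{prop:dual}, and both theorems follow. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

For every scene satisfying \eqref{eq:sep}, the polynomial $\bar Q$ of Lemma \ref{lem:det} is of the form $\tilde{\mb f}(\vt)^H\bar{\mb q}$. It therefore certifies that $\|\mb z\|_{\mc A}=\sum_k|b_k|$. So it suffices to find $\tilde{\mb z}$ with $\mb A\tilde{\mb z}=\mb A\mb z$ and $\|\tilde{\mb z}\|_{\mc A}<S$. For a larger scene $\mb z+\mb z'$, the vector $\tilde{\mb z}+\mb z'$ is then feasible and has smaller atomic norm.

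Call a vector \emph{standard} if its entries are i.i.d.\ real or circularly symmetric complex Gaussians of mean zero and variance one. We use the following simple form of Gluskin's bound for random polytopes \cite{Glu89}. Let $\mb v_1,\dots,\mb v_n\in\C^m$ be independent standard vectors, with $m\le n^{1/3}$ and $n$ large. Then, with probability at least $0.95$,
\begin{equation}\label{eq:hull}
\text{every $\mb v$ with $\|\mb v\|<\tfrac13\sqrt{\log n}$ equals $\textstyle\sum_ja_j\mb v_j$ with $\sum_j|a_j|<1$.}
\end{equation}
To see this, fix a unit vector $\mb q$. The real or the imaginary part of $\mb q^H\mb v_j$ has variance at least $1/2$, so $|\mb q^H\mb v_j|\ge\frac12\sqrt{\log n}$ with probability at least $n^{-1/2}$. This fails for all $j$ with probability at most $e^{-\sqrt n}$. Take a union bound over a $1/n$-net of the sphere with at most $(3n)^{2m}$ points. Also, $\max_j\|\mb v_j\|\le n$ with probability at least $1-m/n$. On these events, $\max_j|\mb q^H\mb v_j|\ge\frac12\sqrt{\log n}-1$ for all unit $\mb q$, and \eqref{eq:hull} follows by duality.

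The vectors $\mb w_j=\sqrt L\sum_{j'}e^{i2\pi jj'/N_T}\mb x_{j'}$, $0\le j<N_T/2$, are independent and standard. A unit target at $(j/N_T,\tau,\nu)$ produces the response $\mc F_\nu\mc T_\tau\mb w_j/\sqrt L$ at every receiver. The hypothesis on $S$ forces $N_TL\ge e^{3C}$, so $N_TL$ is large when $C$ is large.

(a) Let $I=S\Z\cap[-N,N]$ and $m=|I|$. Then $m\le2L/S\le2\log(N_TL)/C$. We have $\sum_k\mc F_{k/S}=S\,\Pi$, where $\Pi$ is the coordinate projection onto $I$. Moving all $S$ targets to angle $j/N_T$ and delay $\ell/L$ gives a scene of atomic norm $S$ with response $S\,\Pi\mc T_{\ell/L}\mb w_j/\sqrt L$. Here $\mc T_{\ell/L}$ is a cyclic shift. A greedy choice yields at least $L/m^2$ pairwise disjoint cyclic translates of $I$. The corresponding vectors $\Pi\mc T_{\ell/L}\mb w_j$ are independent and standard in $\C^I$. Their number satisfies $n\ge N_TL/(2m^2)\ge\max(\sqrt{N_TL},m^3)$. The true response is $S\mb v/\sqrt L$ with $\mb v=\Pi\mb w_0$, and $\E\|\mb v\|^2=m\le4\log n/C$. By Markov's inequality, $\|\mb v\|<\frac13\sqrt{\log n}$ with probability at least $0.95$. Then \eqref{eq:hull} provides $\tilde{\mb z}$ as a combination of the moved scenes.

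(b) Apply \eqref{eq:hull} to the $\mb w_j$ themselves, with $m=L$ and $n=\lceil N_T/2\rceil\ge\max(\sqrt{N_TL},L^3)$. The true response is $S\mb v/\sqrt L$ with $\mb v=S^{-1}\sum_kb_k\mc F_{k/S}\mb w_0$. Parseval's identity on $\Z/S\Z$ gives $\E\|\mb v\|^2\le L/S+1\le4\log n/C$. We conclude as in (a). \qed

\appendix
\section{Proof of Lemma \ref{lem:det}}\label{sec:kernel}

Split $K=K_{\rm in}+K_{\rm out}$, where $K_{\rm in}=K\cdot1_{[-3,3]}$. Since $K$ has double zeros at $\pm3$, both parts have Lipschitz first derivatives. Second derivatives are understood almost everywhere.

\paragraph{A packing bound.} For $f\colon\R\to\C$, let $[f]$ be the infimum of $\mu(\R)$ over positive measures $\mu$ with $|f(t)|\le\mu((t-\frac32,t+\frac32])$ for all $t$. Half-open cubes of side $3$ centered at the points of $\vt-X$ are disjoint. Evaluating a product measure on these cubes gives
\begin{equation}\label{eq:pack}
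\sum_{\mb p\in X}\prod_{a=1}^3|f_a(t_a-p_a)|\le[f_1][f_2][f_3].
\end{equation}
Point masses give $[f]\le\sum_{n\in\Z}\sup_{[3n,3n+3)}|f|$. Let $\phi(t)=\cos^2(\pi t/6)1_{[-3,3]}(t)$. The densities $\frac\pi6\cos(\pi t/3)$ and $\frac13$ on $[-\frac32,\frac32]$ give $[\phi]\le1$ and $[(1-|t|/3)_+]\le1$, respectively.

\paragraph{The main lobe.} Let $0\le t<3$ and $a_0=\sum_{n\ge4}n^{-2}=0.2838\ldots$. The product formula for the cosine gives
\[
\log\frac{K(t)}{\phi(t)}=-\sum_{j\ge1}\frac{t^{2j}}j\Big(\sum_{n\ge4}n^{-2j}-2\sum_{n=9,15,21,\dots}n^{-2j}\Big).
\]
Each bracket is positive, because $2n^{-2j}\le n^{-2j}+(n-1)^{-2j}$. The first bracket equals $a_0-\frac29(\frac{\pi^2}8-1)>0.23$. Hence
\begin{equation}\label{eq:lobe}
0\le K_{\rm in}(t)\le\phi(t)e^{-0.23t^2},\qquad|tK_{\rm in}(t)|\le0.9\,\phi(t).
\end{equation}
Since $w\ge0$, we have $|K''|\le-K''(0)=2a_0+\frac49\le1.013$. Logarithmic differentiation gives
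\[
0\le-K'(t)\le\frac{1.013\,tK(t)}{1-t^2/9}\le1.013\Big(t+\frac{t^2}3\Big)e^{-a_0t^2}\Big(1-\frac t3\Big)\le1.26\Big(1-\frac t3\Big),
\]
where we used $(2ea_0)^{-1/2}+(3ea_0)^{-1}<1.24$. In $(tK)'=K+tK'$, the two terms have opposite signs and modulus at most $1$, so $|(tK)'|\le1$. Finally, $|(tK)''|\le2.52(1-t/3)+1.013t\le3.05$.

\paragraph{The tails.} For $t=3+y$ with $y>0$, both $K(t)$ and $tK(t)$ have the form $-\frac4{9\pi}\sin(\pi t)\,y\psi(y)$. For $K$ we have $\psi(y)=(6+y)/\prod_{n=1}^5(n+y)$, and for $tK$ the factor $3+y$ is omitted from the product. In both cases $\chi=-\psi'/\psi$ is positive and decreasing, with $\chi(0)\le2.12$ and $\chi(3)\le0.78$. Also $0\le\psi''/\psi=\chi^2-\chi'\le6$. The $j$-th derivative of $K$ or $tK$ is bounded by $\frac4{9\pi}f_j$, where $f_j=|(\frac d{dy}+i\pi)^j(y\psi)|$. Thus $f_0=y\psi$ and
\begin{align*}
f_1&\le\psi\sqrt{1+(\pi^2+\chi^2)y^2}\le\psi\sqrt{1+14.4y^2},\\
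f_2&\le\psi\big(2\sqrt{\pi^2+\chi^2}+\pi y\sqrt{\pi^2+4\chi^2}\big)\le\psi\,(7.6+16.6y).
\end{align*}
For $K$ we have $1/\psi\ge20(1+2.08y+1.45y^2)$, which gives $(f_0,f_1,f_2)\le(0.0112,\,0.05,\,0.4)$. For $tK$ we have $1/\psi\ge\frac{20}3(1+1.75y+0.875y^2)$, which gives $(f_0,f_1,f_2)\le(0.042,\,0.22,\,1.43)$. We use these bounds for $3<t\le6$.

For $t\ge6$, the bound $\chi\le0.78$ gives $f_1\le3.26f_0$ and $f_2\le13.2f_0$. Moreover, $f_0\le t^{-3}$ for $K$ and $f_0\le t^{-2}$ for $tK$. We sum over intervals of length $3$ on both sides of the origin, using $\frac8{9\pi}\le0.283$, $\sum_{n\ge2}(3n)^{-3}\le0.0075$, and $\sum_{n\ge2}(3n)^{-2}\le0.072$.

Altogether, $[f]+[f']z+[f'']z^2/2$ is bounded coefficientwise as follows:
\[
\begin{array}{l|l}
f&\text{bound}\\\hline
K_{\rm in}&\Phi_{\rm in}=1+1.26z+1.015z^2\\
K_{\rm out}&\Phi_{\rm out}=0.0053+0.0211z+0.071z^2\\
tK_{\rm in}&\Psi_{\rm in}=0.9+2z+3.05z^2\\
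tK_{\rm out}&\Psi_{\rm out}=0.033+0.13z+0.34z^2
\end{array}
\]
The sum $\Phi_{\rm in}+\Phi_{\rm out}$ is bounded coefficientwise by $\Phi=1.01+1.29z+1.09z^2$.

\paragraph{The remainder.} Fix $\mb c$, and put $\alpha=\max_k|c_{(k,0)}|$ and $\gamma=\max_{k,\,a\ge1}|c_{(k,a)}|$. For $\mb p\in\vt_k+\Lambda$, let
\[
P_{\mb p}(\vt)=c_{(k,0)}+\sum_{a=1}^3c_{(k,a)}(t_a-p_a),\qquad g_{\mb p}(\vt)=\prod_{a=1}^3K_{\rm in}(t_a-p_a).
\]
Write $\Gamma[\mb c]=\sum_{\mb p\in X}P_{\mb p}g_{\mb p}+R$. Then $R$ is a sum of tensor products of the four functions in the table, each product having at least one tail factor. Apply \eqref{eq:pack} to each type of product. For $|\mb j|\le2$, this bounds $|\partial^{\mb j}R|/\mb j!$ by the coefficient of $z_1^{j_1}z_2^{j_2}z_3^{j_3}$ in a symmetric polynomial $\Xi(z_1,z_2,z_3)$, for which
\[
\Xi(z,z,z)=\alpha\big((\Phi_{\rm in}+\Phi_{\rm out})^3-\Phi_{\rm in}^3\big)+3\gamma\big((\Psi_{\rm in}+\Psi_{\rm out})(\Phi_{\rm in}+\Phi_{\rm out})^2-\Psi_{\rm in}\Phi_{\rm in}^2\big).
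\]
Hence $\frac13\Xi(z,z,z)$ is bounded coefficientwise by $\alpha\Phi_{\rm out}\Phi^2+\gamma(\Psi_{\rm out}\Phi^2+2\Psi_{\rm in}\Phi_{\rm out}\Phi)$. Up to degree two, this is at most
\[
\alpha(0.00541+0.0354z+0.148z^2)+\gamma(0.0433+0.291z+1.15z^2).
\]
By symmetry, the bounds for the three first derivatives coincide, and so do the three row sums of the bounds for the Hessian. Therefore, for all $\mb v\in\R^3$,
\begin{equation}\label{eq:R}
\begin{gathered}
|R|\le0.0163\alpha+0.13\gamma,\qquad|\partial_aR|\le0.0354\alpha+0.291\gamma,\\
\tfrac12|\mb v^T\nabla^2R\,\mb v|\le(0.148\alpha+1.15\gamma)\|\mb v\|^2 .
\end{gathered}
\end{equation}

\paragraph{Conclusion.} The function $g_{\mb p}$ equals $1$ at $\mb p$, vanishes at the other points of $X$, and has zero gradient on $X$. Hence $\mb D\mb c=\mb c+\mc DR$, and \eqref{eq:R} gives $\|\mb D-\mb I\|_{\infty\to\infty}\le1/3$.

Now take $\mb c=\mb D^{-1}\mb u$, so that $\mb c=\mb u-\mc DR$. From \eqref{eq:R} we get in turn $\gamma\le0.05\alpha$, $\alpha\le1.024$, and $|R|\le0.024$. For $\mb p\in\vt_k+\Lambda$, the function $u_k-P_{\mb p}$ is the first-order Taylor polynomial of $R$ at $\mb p$. So \eqref{eq:R} also gives
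\[
|P_{\mb p}(\vt)+R(\vt)|\le1+0.211\|\vt-\mb p\|^2 .
\]
By \eqref{eq:pack} and \eqref{eq:lobe}, $\sum_{\mb p}g_{\mb p}(\vt)e^{0.23\|\vt-\mb p\|^2}\le1$. In particular,
\[
\bar Q=\sum_{\mb p}g_{\mb p}\,(P_{\mb p}+R)+\Big(1-\sum_{\mb p}g_{\mb p}\Big)R
\]
is a convex combination. It follows that
\[
|\bar Q(\vt)|\le0.024+0.976\sum_{\mb p}g_{\mb p}(\vt)\big(1+0.22\|\vt-\mb p\|^2\big)\le0.024+0.976\,e^{-0.01\dist(\vt,X)^2},
\]
which is at most $1-\frac1{200}\min(1,\dist(\vt,X)^2)$. \qed

\end{document}
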